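\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bD}{\boldsymbol D}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\bT}{\boldsymbol T}
\newcommand{\bV}{\boldsymbol V}
\newcommand{\bI}{\boldsymbol I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\curl}{\operatorname{curl}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{On the optimal growth in the Liouville type theorem\\ for generalized stationary Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study stationary flows in $\R^3$ whose viscous stress has $p$-growth, $p>9/5$, such as power law fluids. Let $\max\{1,\frac{6-2p}{2p-3}\}<s\le\frac{3p}{2p-3}$. We prove that a weak solution vanishes if the $L^s$ mean oscillation over $B(r)$ of a potential of the velocity grows at most like $r^\alpha$, where
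\[
\alpha=\frac1{5p-6}\Big(1-\frac{2(5p-9)}{s}\Big).
\]
An additional logarithmic factor is allowed. This improves theorems of Chae and Wolf and of Chae, Kim and Wolf. For $9/5<p<3$ the exponent is optimal in this class of stresses: for every $\epsilon>0$ we construct an anisotropic, inhomogeneous power law fluid which has a nontrivial decaying solution with growth $r^{\alpha+\epsilon}$.

\noindent{\bf keywords:} non-Newtonian fluids, Liouville type theorem, optimal growth
\end{abstract}

\section{Introduction}

We are concerned with the system
\begin{equation}\label{eq}
-\nabla\cdot\bS+(u\cdot\nabla)u=-\nabla\pi,\qquad\nabla\cdot u=0\qquad\text{in }\R^3,
\end{equation}
for a velocity $u$ and a pressure $\pi$. The viscous stress $\bS$ is a measurable symmetric matrix field. It is related to $\bD=\bD(u)=\frac12(\nabla u+(\nabla u)^\top)$ by
\begin{equation}\label{str}
\bS:\bD\ge\nu|\bD|^p,\qquad|\bS|\le\nu^{-1}|\bD|^{p-1}\qquad\text{a.e., for some }\nu>0.
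\end{equation}
The main example is the power law $\bS=|\bD|^{p-2}\bD$, which for $p=2$ gives the Navier-Stokes equations. Its anisotropic, inhomogeneous version is
\begin{equation}\label{aniso}
\bS=\big(\mathbb B(x)\bD:\bD\big)^{\frac{p-2}2}\,\mathbb B(x)\bD,
\end{equation}
where $\mathbb B(x)$ is a symmetric, bounded and uniformly positive operator on trace free symmetric matrices.

A matrix field $\bV$ is a potential of $u$ if $\nabla\cdot\bV=u$ in the sense of distributions. Writing $\bV_B$ for its mean over a ball $B$, we set
\[
\Phi_s(x_0,r)=\Big(\fint_{B(x_0,r)}|\bV-\bV_{B(x_0,r)}|^s\,dx\Big)^{1/s},\qquad\Phi_s(r)=\Phi_s(0,r).
\]

For the Liouville problem for the Navier-Stokes equations we refer to \cite[Remark X.9.4]{gal}, and to \cite{tsai,cy,coy} for some recent criteria. Conditions on a potential were introduced by Seregin \cite{ser1,ser2}. Chae and Wolf \cite{cw2} reached $\Phi_s(r)\le Cr^{\frac13-\frac1s}$ for $3<s\le6$. Bang and Yang \cite{by} gained the factor $(\log r)^{\frac{s-3}{3s}}$ for antisymmetric potentials.

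For the power law, Chae and Wolf \cite{cw} proved that suitable weak solutions with $\nabla u\in L^p(\R^3)$ and zero mean at infinity vanish if $\frac32\le p\le\frac95$. For $\frac95<p<3$ they proved that $u\equiv0$ if
\begin{equation}\label{CW}
\Phi_{s_1}(r)\le Cr^{\frac3p-\frac43}\quad\forall r>1,\qquad s_1:=\frac{3p}{2p-3}.
\end{equation}
The best result known to us for $p\ne2$ is due to Chae, Kim and Wolf \cite{ckw}. For $\frac95<p<3$ it gives $u\equiv0$ under the condition
\begin{equation}\label{CKW}
\Phi_s(r)\le Cr^{\min\{\frac13-\frac{5p-9}{s(2p-3)},\,\frac3p-\frac43\}}\quad\forall r>1,
\end{equation}
where $s>\max\{\frac32,\frac{9-3p}{2p-3}\}$ and $s\ge s_1/2$. The proofs in \cite{cw,ckw} use the stress only through \eqref{str}. In this paper we determine the best exponent which \eqref{str} permits for $s\le s_1$.

\begin{defin}
Let $p>\frac95$. A divergence free field $u\in W^{1,p}_{loc}(\R^3)$ is a weak solution of \eqref{eq}-\eqref{str} if there is a stress $\bS$ satisfying \eqref{str} such that
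\begin{equation}\label{weak}
\int_{\R^3}(\bS-u\otimes u):\bD(\varphi)\,dx=0
\end{equation}
for every divergence free $\varphi\in C_c^\infty(\R^3)$.
\end{defin}

Since $u\otimes u\in L^{p'}_{loc}$, where $p'=\frac p{p-1}$, the identity \eqref{weak} extends to divergence free $\varphi\in W^{1,p}$ with compact support. Throughout the paper we assume
\begin{equation}\label{range}
\max\Big\{1,\frac{6-2p}{2p-3}\Big\}<s\le s_1,
\end{equation}
and we put
\[
\alpha=\frac1{5p-6}\Big(1-\frac{2(5p-9)}s\Big),\qquad q=\frac{s(5p-6)}{s+6}.
\]
Our results are the following.

\begin{thm}\label{thm1}
Let $\frac95<p<\infty$, and let $s$ satisfy \eqref{range}. Let $u$ be a weak solution of \eqref{eq}-\eqref{str} with a potential $\bV\in L^s_{loc}(\R^3)$. If
\begin{equation}\label{hyp}
\int_1^\infty\frac{dr}{r\,\big(1+r^{-\alpha}\Phi_s(r)\big)^q}=\infty,
\end{equation}
then $u\equiv0$. In particular, $u\equiv0$ if
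\[
\liminf_{r\to\infty}r^{-\alpha}\Phi_s(r)<\infty\qquad\text{or}\qquad\Phi_s(r)\le Cr^\alpha(\log r)^{1/q}\quad\forall r>2.
\]
\end{thm}

\begin{thm}\label{thm2}
Let $\frac95<p<3$ and $\epsilon>0$. There exist a coefficient $\mathbb B$ as in \eqref{aniso}, continuous except at one point, and an axisymmetric weak solution $u\in C^1(\R^3)$, $u\not\equiv0$, of \eqref{eq}, \eqref{aniso} with the following properties. We have $u(x)\to0$ as $|x|\to\infty$, and $u$ has a continuous antisymmetric potential such that, for every $s$ satisfying \eqref{range},
\[
\Phi_s(r)\le C_s\,r^{\alpha+\epsilon},\qquad\int_{B(r)}|\nabla u|^p\,dx\le Cr^\epsilon\qquad\forall r>1.
\]
\end{thm}

\begin{rem}
For $s=s_1$ we have $\alpha=\frac3p-\frac43$ and $q=p$. Thus \eqref{CW} is needed only along a sequence of radii, or up to the factor $(\log r)^{1/p}$. By Jensen's inequality the same is true for $s>s_1$. For $s<s_1$ the number $\alpha$ exceeds the exponent in \eqref{CKW} by
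\[
\frac{p(5p-9)}{(2p-3)(5p-6)}\Big(\frac1s-\frac1{s_1}\Big)>0,
\]
and the ranges of $s$ and $p$ are larger. Theorem \ref{thm1} also contains the criteria of \cite{cw2,by} quoted above.
\end{rem}

\begin{cor}
Let $\frac95<p<3$, and let $s$ satisfy \eqref{range}. The bound $\Phi_s(r)=O(r^\gamma)$ as $r\to\infty$ forces every weak solution of \eqref{eq}-\eqref{str} to vanish if and only if $\gamma\le\alpha$. In particular, the exponent in \eqref{CW} cannot be raised in this class.
\end{cor}

\begin{rem}
The ellipticity ratio of $\mathbb B$ in Theorem \ref{thm2} depends on $\epsilon$. We do not decide whether $\alpha$ is optimal for the constant coefficient power law, or whether $\frac3p-\frac43$ is optimal for $s>s_1$. Nor do we settle the Liouville problem for solutions with $\nabla u\in L^p(\R^3)$, $p>\frac95$.
\end{rem}

To prove Theorem \ref{thm1} we estimate the energy flux through one well chosen thin shell. Thin annuli were used for the Navier-Stokes equations by Tsai \cite{tsai}, and the gain of one dimension from a good choice of radii is known from Bella and Sch\"affner \cite{bs}. Our final summation is a discrete form of the Saint-Venant argument in \cite{by}.

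The solution in Theorem \ref{thm2} is a slender swirling jet with counterflow, which carries energy in from infinity. Similarity variables for slender vortices are classical, see Long \cite{long}. Choosing the solution first and the coefficients afterwards goes back to De Giorgi \cite{dg}; see also Scheffer \cite{sch} for a related approach to fluid equations.

\section{Proof of Theorem \ref{thm1}}

We write $\Phi=\Phi_s$ and set
\[
\sigma=2-\frac2p+\frac2s,\qquad\tau=\frac{5p-6}{p\sigma},\qquad\vartheta=\frac{3-\tau}p,\qquad\beta=\frac{5p-9}{p\tau}>0 .
\]
Since $s\le s_1$, we have $\sigma\ge\frac{10}3-\frac4p>1$ and $0<\tau\le\frac32$. The condition $s>\frac{6-2p}{2p-3}$ is equivalent to $\vartheta<1$. A direct computation gives
\[
\alpha=2-\frac3p-\beta,\qquad q=\frac\tau\vartheta .
\]
For a ball $B(x_0,R)$ put
\[
e=\int_{B(x_0,2R)\setminus B(x_0,R)}|\bD|^p\,dx,\qquad\mu=\mu(x_0,R)=R^{\frac3p-2}\Phi(x_0,2R).
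\]
We first show that, for some $\delta=\delta(p,s)\in(0,1)$ and $c=c(p,s,\nu)$,
\begin{equation}\label{main}
\int_{B(x_0,R)}|\bD|^p\,dx\le c\,(e+\mu^p)^{1-\delta}\mu^{p\delta}+c\,(e+\mu^p)^\vartheta(R^\beta\mu)^\tau .
\end{equation}

We replace $u,\bV,\bS$ by $u(x_0+Rx)$, $R^{-1}\bV(x_0+Rx)$, $R^{p-1}\bS(x_0+Rx)$. This preserves \eqref{str} and multiplies the term $u\otimes u$ in \eqref{weak} by $R^{p-1}$. We may assume $\bV_{B(2)}=0$. With
\[
N=\|\bV\|_{L^s(B(2))},\qquad G=\|\bD\|_{L^p(B(2)\setminus B(1))}+N,
\]
the estimate \eqref{main} becomes
\begin{equation}\label{main1}
\int_{B(1)}|\bD|^p\,dx\le cG^p(N/G)^{p\delta}+cR^{p-1}G^3(N/G)^\tau .
\end{equation}
If $N=0$, then $u=0$ in $B(2)$. So we assume $N>0$.

\medskip\noindent\underline{\it Step 1. A vector potential.}
Let $\chi\in C_c^\infty(B(2))$ be equal to $1$ on $B(\frac{15}8)$, and put $A_1=\curl(-\Delta)^{-1}\nabla\cdot(\chi\bV)$. The Calder\'on-Zygmund inequality gives $\|A_1\|_{L^s}\le cN$. In $B(\frac{15}8)$ we have $-\Delta A_1=\curl u$, so that $A_1\in W^{2,p}_{loc}$ there. Moreover, $u_1=u-\curl A_1$ is curl free and divergence free in this ball. It is therefore harmonic, and its $C^2$ norm on $B(\frac74)$ is at most $cN$. Thus
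\[
A=A_1-x\times\int_0^1t\,u_1(tx)\,dt
\]
satisfies $\curl A=u$ in $B(\frac74)$.

We also have $\Delta^2A_1=-2\curl(\nabla\cdot\bD)$ in $B(\frac{15}8)$. Subtract from $A_1$ the corresponding potential of $\bD\,1_{B(2)\setminus B(1)}$. The Calder\'on-Zygmund inequality and the interior estimates for biharmonic functions then yield
\[
\|A\|_{L^s(B(\frac74))}\le cN,\qquad\|A\|_{W^{2,p}(B(\frac74)\setminus B(\frac54))}\le cG .
\]
Let $\tilde A$ be the product of $A$ and a cut off function which is supported in the last annulus and equals $1$ on $B(\frac{13}8)\setminus B(\frac{11}8)$. Let $f$ and $g$ be the centered maximal functions of $\tilde A$ and $\nabla^2\tilde A$. Then
\begin{equation}\label{fg}
\|f\|_{L^s}\le cN,\qquad\|g\|_{L^p}\le cG,\qquad|\nabla\tilde A|\le c\sqrt{fg}\quad\text{a.e.}
\end{equation}
The last inequality is well known \cite{ms}. It follows by comparing $\nabla\tilde A$ with its mollification at scale $t$, which gives $|\nabla\tilde A|\le c(f/t+tg)$ for all $t>0$.

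\medskip\noindent\underline{\it Step 2. Choice of a shell.}
Put $h=\frac1{100}(N/G)^{1/\sigma}\le\frac1{100}$. The annulus $B(\frac{13}8)\setminus B(\frac{11}8)$ contains at least $(100h)^{-1}$ disjoint shells of thickness $4h$. By \eqref{fg}, one of them, $U'=\{\,||x|-\rho|<2h\}$, satisfies
\begin{equation}\label{shell}
\|f\|_{L^s(U')}\le ch^{1/s}N,\qquad\|g\|_{L^p(U')}\le ch^{1/p}G .
\end{equation}
Let $U=\{\rho<|x|<\rho+h\}$ and $x\in U$. For $t\ge h$, the mean of $|\tilde A|$ over $B(x,t)$ is at most $8f(y)$ for every $y\in B(x,h)$. For $t<h$ we bound it by the embedding $W^{2,p}\subset L^\infty$ on $B(x,h)\subset U'$. Together this gives
\[
f(x)\le ch^{-\frac3s}\|f\|_{L^s(U')}+ch^{2-\frac3p}\|g\|_{L^p(U')}\le ch^{-\frac2s}(N+h^\sigma G)\le ch^{\sigma-\frac2s}G .
\]
Interpolating with \eqref{shell}, we find $\|f\|_{L^t(U)}\le ch^{\frac3t+2-\frac2p}G$ for $t\ge s$. For $t<s$ H\"older's inequality gives $\|f\|_{L^t(U)}\le ch^{\frac1t+\sigma}G$. In particular, with $\sigma_1=\min\{2,\sigma\}>1$,
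\begin{equation}\label{fnorm}
\|f\|_{L^{s_1}(U)}\le ch^{4-\frac5p}G,\qquad\|f\|_{L^p(U)}\le ch^{\frac1p+\sigma_1}G .
\end{equation}

\medskip\noindent\underline{\it Step 3. The energy flux.}
Let $0\le\phi\le1$ be a cut off function with $\phi=1$ on $B(\rho)$, $\phi=0$ outside $B(\rho+h)$, and $|\nabla^j\phi|\le ch^{-j}$ for $j=1,2$. We test the equation with $\varphi=\curl(\phi A)=\phi u+\nabla\phi\times A$. Integration by parts gives
\[
\int(u\cdot\nabla)u\cdot\varphi\,dx=-\frac12\int|u|^2u\cdot\nabla\phi\,dx+\int(u\cdot\nabla)u\cdot(\nabla\phi\times A)\,dx .
\]
In $U$ we have $|A|\le f$, $|u|+|\nabla A|\le c\sqrt{fg}$ and $|\nabla u|\le cg$. Using \eqref{str}, we obtain
\begin{align*}
\int_{B(1)}|\bD|^p\,dx&\le c\int_Ug^{p-1}\big(h^{-1}\sqrt{fg}+h^{-2}f\big)dx+cR^{p-1}h^{-1}\int_U(fg)^{\frac32}dx\\
&=I+II .
\end{align*}
By H\"older's inequality, \eqref{shell}, \eqref{fnorm} and $\frac1p+\frac1{s_1}=\frac23$,
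\[
I\le c\big(h^{\sigma_1/2}+h^{\sigma_1-1}\big)G^p\le ch^{\sigma_1-1}G^p,\qquad II\le cR^{p-1}h^{5-\frac6p}G^3 .
\]
This proves \eqref{main1}, and hence \eqref{main}, with $\delta=(\sigma_1-1)/(p\sigma)$.

\medskip\noindent\underline{\it Step 4. A Caccioppoli type inequality.}
We claim that, with $\mu=\mu(0,R)$,
\begin{equation}\label{cacc}
\int_{B(R)}|\bD|^p\,dx\le c\,\Gamma,\qquad\Gamma:=\mu^p+(R^\beta\mu)^{\frac\tau{1-\vartheta}} .
\end{equation}
We use Simon's covering argument \cite{sim}. If $B(y,2\rho)\subset B(2R)$, then $\Phi(y,2\rho)\le2(R/\rho)^{3/s}\Phi(2R)$. Hence \eqref{main} and Young's inequality give, for some $l=l(p,s)>0$ and every $\eta>0$,
\[
\int_{B(y,\rho)}|\bD|^p\,dx\le\eta\int_{B(y,2\rho)}|\bD|^p\,dx+c_\eta(R/\rho)^l\,\Gamma .
\]
Let $M<\infty$ be the supremum of $(\rho/R)^l\int_{B(y,\rho)}|\bD|^pdx$ over these balls. We cover $B(y,\rho)$ by a fixed number of balls $B(y_i,\rho/4)$ with $y_i\in B(y,\rho)$, and apply the last inequality to each of them. Since $B(y_i,\rho)\subset B(2R)$, we get $M\le c\eta M+c_\eta\Gamma$. Choosing $\eta$ small proves \eqref{cacc}.

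\medskip\noindent\underline{\it Step 5. Conclusion.}
Put $R_j=2^j$ and
\[
E_j=\int_{B(R_j)}|\bD|^p\,dx,\qquad\mu_j=\mu(0,R_j),\qquad\Lambda_j=R_j^\beta\mu_j=R_j^{-\alpha}\Phi(2R_j).
\]
We have $\Phi(r)\ge c\,\Phi(r')$ for $r'\le r\le2r'$. This shows that the $\liminf$ condition in the theorem implies \eqref{hyp}, and that \eqref{hyp} implies $\sum_{j\ge j_0}\Lambda_j^{-q}=\infty$ for every $j_0$.

Suppose that $E_{j_0}>0$ for some $j_0$. The indices with $\mu_j>R_j^{-\beta/2}$ contribute a finite amount to this series. Let $j$ be one of the other indices, and large, so that $\mu_j^p$ is small compared with $E_j\ge E_{j_0}$. Put $\gamma=\frac1\vartheta-1>0$.

If $E_{j+1}\ge2E_j$, then \eqref{cacc} gives $E_j\le c\Lambda_j^{\tau/(1-\vartheta)}$. Therefore
\[
\Lambda_j^{-q}\le cE_j^{-\gamma}\le c\big(E_j^{-\gamma}-E_{j+1}^{-\gamma}\big).
\]
If $E_{j+1}<2E_j$, then the first term on the right of \eqref{main} is at most $\frac12E_j$. Therefore
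\[
\Lambda_j^{-q}\le c\,(E_{j+1}-E_j+\mu_j^p)E_j^{-1-\gamma}\le c\big(E_j^{-\gamma}-E_{j+1}^{-\gamma}\big)+cE_{j_0}^{-1-\gamma}R_j^{-p\beta/2}.
\]
Both bounds are summable, which is a contradiction. Thus $\bD\equiv0$, and $u=u_0+\omega_0\times x$ is a rigid motion.

For $\phi\in C_c^\infty(B(1))$ we have $r^{-3}|\int u\cdot\phi(x/r)\,dx|\le c_\phi r^{-1}\Phi(r)$. If $u\not\equiv0$, a suitable choice of $\phi$ gives $\Phi(r)\ge cr$ for large $r$. Since $\alpha<1$, this contradicts \eqref{hyp}. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm2}}

In this section $(r,\theta,z)$ are cylindrical coordinates, and subscripts $r,z$ on scalar functions denote derivatives. We put
\[
m=\frac p{3-p}>\frac32,\qquad n=\frac1{3-p},\qquad k=m-n=\frac{p-1}{3-p}.
\]
For small $\kappa>0$ we define $a,b$ by
\begin{equation}\label{ab}
(3-p)a+pb=1,\qquad3a+2b=\kappa .
\end{equation}
Then $a+mb=n$, and $(a,b)\to\frac1{5p-6}(-2,3)$ as $\kappa\to0$. We may thus assume $a<0<a+b$ and $\frac13<b<1$. We abbreviate $a_1=a+2b$, $a_2=2a+2b$ and $a_3=2a+3b$.

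We look for a velocity of the form
\[
u=u^re_r+r\Omega\,e_\theta+w\,e_z,\qquad u^r=-\psi_z/r,\qquad w=\psi_r/r .
\]
Given functions $\cK,\cJ,\cF$ of $(r,z)$, define the symmetric tensor $\bT=\bT[\cK,\cJ,\cF]$ by
\begin{gather*}
T_{zz}=\frac{\cK_r}r,\qquad T_{rz}=-\frac{\cK_z}r,\qquad T_{\theta z}=\frac{\cJ_r}{r^2},\qquad T_{r\theta}=-\frac{\cJ_z}{r^2},\\
T_{rr}=\frac\cF r,\qquad T_{\theta\theta}=\cF_r-\cK_{zz}.
\end{gather*}
It is divergence free for $r>0$. If it is locally bounded, it is also divergence free across the axis. Hence \eqref{weak} holds for every stress
\begin{equation}\label{S}
\bS=u\otimes u+\pi\bI-\bT[\cK,\cJ,\cF].
\end{equation}
Our task is to choose these functions so that \eqref{str} holds.

We call $\bS:\bD$ the dissipation. Adding $\bT[0,\cJ,\cF]$ to $\bS$ preserves the form \eqref{S}. It changes the dissipation by
\begin{equation}\label{work}
\bT[0,\cJ,\cF]:\bD=\frac1r\operatorname{div}_{(r,z)}(\cF Z_1+\cJ Z_2),\qquad Z_1=(u^r,0),\quad Z_2=(\Omega_z,-\Omega_r).
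\end{equation}
We will use that \eqref{str} holds on a set if there is a function $g$ such that, on this set,
\begin{equation}\label{g}
|\bD|\le Cg,\qquad|\bS|\le Cg^{p-1},\qquad\bS:\bD\ge cg^p .
\end{equation}
In particular, if $\bS$ and $\bD$ are continuous, \eqref{str} holds on every compact set on which the dissipation is positive.

\medskip\noindent\underline{\it Step 1. The profile.}
To a pair $Q=(W,H)$ of functions of $\xi\ge0$ we associate
\begin{gather*}
\Psi=\int_0^\xi W,\qquad P=-\int_\xi^\infty H^2,\qquad K=\int_0^\xi(W^2+P),\qquad J=\int_0^\xi2\xi'WH\,d\xi',\\
X=a_2K-a_1\Psi W-2b\xi P,\qquad Y=a_3J-2a_1\xi\Psi H .
\end{gather*}
We claim that, for small $\kappa>0$, there is $Q\in C[0,\infty)\cap C^\infty(0,\infty)$ with $H>0$, and there is $\lambda>0$, such that the following hold.
\begin{itemize}
\item[(a)] $XW'+YH'>0$ on $(0,\infty)$.
\item[(b)] Near $\xi=0$ we have $W=W(0)+\lambda\xi^{p'/2}$ with $W(0)>0$, $H=H(0)-\lambda\xi$, $X\ge c\xi$ and $Y\le0$.
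\item[(c)] For $\xi\ge3$ we have $\Psi=\lambda\xi^{1-m/2}$ and $H=\lambda\xi^{-(m+1)/2}$, and $K,J$ are constant multiples of $\xi^{1-m}$, $\xi^{3/2-m}$.
\end{itemize}

We call the functions described in (c) the tail. For the tail one computes
\begin{gather*}
X=\frac{n\lambda^2(m^2-2m+4)}{2m(m-1)}\,\xi^{1-m}>0,\qquad Y=-\frac{2n\lambda^2}{2m-3}\,\xi^{\frac32-m}<0,\\
XW'+YH'=n\lambda^3\Big(\frac{m(m-2)^2}{8(m-1)}+\frac{m-2}{2(m-1)}+\frac{m+1}{2m-3}\Big)\xi^{-\frac{3m}2}>0 .
\end{gather*}
Indeed, for $m>\frac32$ the last two fractions exceed $-\frac12$ and $\frac12$, respectively.

We first construct a profile with two jumps. Let $\eta$ be nondecreasing and smooth on $(0,1]$, equal to $\xi^{p'/2}$ near $0$, and constant on $[\frac12,1]$. Put
\[
Q=\big(y_1+\lambda\eta(\xi),\,y_2-\lambda\xi\big)\ \text{ on }(0,1),\qquad Q=\big(y_3+\lambda\xi,\,1/\sqrt3\big)\ \text{ on }(1,2),
\]
and let $Q$ be the tail on $(2,\infty)$. We require $\Psi,J,K$ to take their tail values at $\xi=2$. Since $K(2)=2P(2)+\int_0^2(W^2-\xi H^2)$, this prescribes the three moments
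\begin{equation}\label{mom}
\int_0^2W\,d\xi,\qquad\int_0^22\xi WH\,d\xi,\qquad\int_0^2(W^2-\xi H^2)\,d\xi .
\end{equation}
For $\lambda=0$ the conditions read
\[
y_1+y_3=0,\qquad y_1y_2+\sqrt3\,y_3=0,\qquad y_1^2+y_3^2-\tfrac12y_2^2-\tfrac12=0 .
\]
They have the solution $y=(1,\sqrt3,-1)$, at which the Jacobian determinant equals $-4$. The implicit function theorem gives a solution $y(\lambda)$ for small $\lambda>0$.

The functions $X,Y$ are linear in $(a,b)$. For $\lambda=0$ and $(a,b)=(-2,3)$ we find
\begin{gather*}
X=\xi\big(\tfrac{34}3-15\xi\big),\qquad Y=-3\sqrt3\,\xi^2\qquad\text{on }(0,1),\\
X=\tfrac13(2-\xi)(8+5\xi)\qquad\text{on }(1,2).
\end{gather*}
For $\lambda>0$ we also have $X(2^-)=-a_1\Psi(2)W(2^-)+O(\lambda^2)>0$. Thus, for small $\kappa$ and $\lambda$, we have $X\ge c\xi$ on $(0,\frac12]$, $Y\le-c\xi^2$ on $(0,1)$, and $X>0$ on $(1,2)$, including the one-sided limits. Consequently (a) holds on each piece, up to and including the one-sided limits at $\xi=1,2$.

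Next consider a jump from $Q_-$ to $Q_+$. If we freeze $\xi,\Psi,P,K,J$ at the jump, then $(X,Y)$ is the gradient of
\[
\cE(W,H)=(a_2K-2b\xi P)W+a_3JH-a_1\Psi\big(\tfrac12W^2+\xi H^2\big).
\]
This function is strictly concave, since $\Psi>0$ at both jumps. We show that $Q_-$ can be joined to $Q_+$ by a smooth curve in $\{H>0\}$ along which $\cE$ has positive derivative.

At $\xi=1$ and for $\lambda=0$ we have $(\Psi,P,K,J)=(1,-\frac13,-\frac56,\sqrt3)$, $Q_-=(1,\sqrt3)$ and $Q_+=(-1,1/\sqrt3)$. This gives
\[
\cE(Q_+)-\cE(Q_-)=\tfrac23(3a+2b)=\tfrac23\kappa>0 .
\]
For $(a,b)=(-2,3)$ we have $\cE=\frac13W+5\sqrt3H-2W^2-4H^2$ and $\cE(Q_\pm)=\frac43$, while $\cE\le\frac1{72}$ on $\{H=0\}$. We fix $\kappa$ small and then take $\lambda$ small. Then the ellipse $\{\cE\ge\cE(Q_-)\}$ lies in $\{H>0\}$, and $Q_+$ is an interior point other than its center. An inward spiral is the required curve.

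At $\xi=2$ we have $Q_+-Q_-=(1,-1/\sqrt3)+O(\lambda)$. The signs of $X,Y$ in the tail give $\nabla\cE(Q_+)\cdot(Q_+-Q_-)>0$ for small $\lambda$. By concavity, the straight segment is the required curve.

We now fix $\lambda$ and remove the jumps. For $j=1,2$ we replace $Q$ on $[j-\delta,j+\delta]$ by the corresponding curve, reparametrized affinely, plus an affine function of size $O(\delta)$ which makes $Q$ continuous. We mollify the four corners on much shorter intervals. This changes the moments \eqref{mom}, now taken over $(0,3)$, by $O(\delta)$. To restore them, we add a linear combination of three fixed functions in $C_c^\infty((0,1)\cup(1,2);\R^2)$ which approximate $\partial Q/\partial y_i$ in $L^1$. By the inverse function theorem this is possible with coefficients of size $O(\delta)$. Then (c) holds.

On the inserted pieces, $(X,Y)=\nabla\cE(Q)+O(\delta)$, and $Q'$ equals $(2\delta)^{-1}$ times the tangent of the curve, up to $O(1)$. At the corners, $Q'$ is close to a convex combination of the two one-sided derivatives. Elsewhere $X/\xi$, $Y/\xi^2$ and $Q'$ have changed by $O(\delta)$. Thus (a) and (b) hold for small $\delta$, and the claim is proved.

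\medskip\noindent\underline{\it Step 2. The jet.}
For $z>0$ put $\rho=r/z^b$, $\xi=\rho^2/2$ and $\varepsilon=z^{b-1}$. Let $\chi\in C_c^\infty([0,1))$ be equal to $\xi$ near $0$. We define
\begin{equation}\label{jet}
\begin{gathered}
\psi=z^{a_1}\Psi(\xi),\qquad\Omega=z^{a-b}H(\xi),\qquad\pi=z^{2a}P(\xi),\qquad\cF=r\pi,\\
\cJ=z^{a_3}J(\xi),\qquad\cK=z^{a_2}K(\xi)+z^{(a-1)(p-1)+2b}\chi(\xi).
\end{gathered}
\end{equation}
Then $w=z^aW$, $u^r=z^{a+b-1}(2b\xi W-a_1\Psi)/\rho$ and $r\pi_r=(r\Omega)^2$. In particular, \eqref{S} gives $S_{\theta z}=0$, $S_{rr}=(u^r)^2$ and $S_{\theta\theta}=\cK_{zz}$.

We measure $\bD$ in units of $z^{a-b}$ and $\bS$ in units of $z^{2a+b-1}$. By \eqref{ab}, the second unit is the $(p-1)$-th power of the first. In these units we obtain, for $z\ge1$,
\begin{gather*}
2D_{rz}=\rho W'+O\big(\varepsilon^2\rho(1+\rho)^{-m}\big),\qquad2D_{r\theta}=\rho^2H',\qquad D_{zz}=\varepsilon(aW-2b\xi W'),\\
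D_{rr},\,D_{\theta\theta},\,D_{\theta z}=O\big(\varepsilon(1+\rho)^{-m}\big),\\
S_{rz}=X/\rho+O\big(\varepsilon^p\rho\,1_{\{\xi<1\}}\big),\qquad S_{r\theta}=Y/\rho^2,\qquad S_{zz}=-\varepsilon^{p-1}\chi',\\
S_{rr},\,S_{\theta\theta}=O\big(\varepsilon\rho^2(1+\rho)^{-2m}\big).
\end{gather*}

Let $\rho_0$ be small and fixed. For $\rho\le\rho_0$ put $g=\rho^{1/(p-1)}+\varepsilon$. By (b) we have $XW'+YH'\ge c\rho^{p'}$ and $S_{zz}D_{zz}\ge c\varepsilon^p$. The other terms in the dissipation are $O(\varepsilon^2\rho^2+\varepsilon^p\rho g)=O(\varepsilon g^p)$. Also $|\bD|\le Cg$, because $\frac1{p-1}<2$, and $|\bS|\le Cg^{p-1}$. So \eqref{g} holds for small $\varepsilon$.

For $\rho\ge\rho_0$ put $g=\rho^{-m-1}$, so that $g^{p-1}=\rho^{1-2m}$ and $g^p=\rho^{-3m}$. By (a) and (c), the principal terms satisfy \eqref{g}. The other terms have relative size $O(\varepsilon\rho+\varepsilon^{p-1})$, and $\varepsilon\rho=r/z$. We conclude that there are $z_0,t_1>1$ such that
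\begin{equation}\label{cone}
\eqref{str}\text{ holds for the jet in }\{z\ge z_0,\ z\ge t_1r\}.
\end{equation}

For $\xi\ge3$ all functions in \eqref{jet} are monomials in $r$ and $z$. In particular $\psi=c_1z^nr^{2-m}$ and $\Omega=c_2z^nr^{-m-1}$, with $c_1,c_2>0$. In this region $u$ and $\bS$ are homogeneous of degrees $-k$ and $-2k=-(k+1)(p-1)$. In the part of it covered by \eqref{cone}, the dissipation is comparable to $z^mr^{-3m}$.

\medskip\noindent\underline{\it Step 3. The velocity in the whole space.}
Choose positive functions $h,\omega\in C^\infty(\R)$ with $h'>0$ such that, for a large $t_0$,
\[
(h,\omega)=(c_1t^n,c_2t^n)\ \text{ for }t\ge1,\qquad(h,\omega)=(|t|^{-k},|t|^{-k-1})\ \text{ for }t\le-t_0 .
\]
Let $\tilde r(r)>0$ be smooth and nondecreasing, constant near $0$, and equal to $r$ for $r\ge1$. Put
\[
\psi^o=r^2\tilde r^{-k}h(z/\tilde r),\qquad\Omega^o=\tilde r^{-k-1}\omega(z/\tilde r).
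\]
Then $\psi^o_z>0$ for $r>0$. For $r\ge1$, and also for $z\le-t_0$, these functions equal the homogeneous functions
\begin{equation}\label{hom}
r^{2-k}h(t),\qquad r^{-k-1}\omega(t),\qquad t=z/r .
\end{equation}
Fix $L\ge1$ such that $r<z$ whenever $z\ge L$ and $\xi\le4$. Then $\psi^o,\Omega^o$ agree with \eqref{jet} in $\{z\ge L,\ 3\le\xi\le4\}$.

Outside $\{z\ge L,\ \xi\le3\}$ we set $(\psi,\Omega)=(\psi^o,\Omega^o)$. Inside this set we use cut off functions of $z$. We pass from $\Omega^o$ to the function $\Omega$ of \eqref{jet} in $L\le z\le2L$, and from $\psi^o$ to the function $\psi$ of \eqref{jet} in $3L\le z\le4L$.

On the axis, $w_z>0$ for $z\le3L$ and $w_z<0$ for $z\ge4L$. We modify $\psi$ near the axis in $3L<z<4L$, so that $w(0,\cdot)$ has exactly one critical point $z_*$, and so that
\begin{equation}\label{crit}
\psi=\tfrac12r^2\big(w_*-(z-z_*)^2\big)\qquad\text{near }x_*=(0,0,z_*)
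\end{equation}
for a constant $w_*$. This is done by adding the product of $r^2$, a cut off function of $r$ and a function of $z$, and then replacing $\psi$ by $\frac12r^2w(0,z)$ near $x_*$.

The resulting field $u$ is divergence free, of class $C^1$, and smooth for $r>0$. With $\Pi=\{z>3L,\ \xi<3\}$ we have
\begin{equation}\label{Pi}
u^r<0\ \text{ in }\{r>0\}\setminus\Pi,\qquad\Omega=z^{a-b}H(\xi)\ \text{ in }\Pi .
\end{equation}

\medskip\noindent\underline{\it Step 4. The stress near infinity.}
In this step the velocity is the homogeneous field given by \eqref{hom}, off the closed positive $z$-axis. We take the monomials $\pi,\cK,\cJ,\cF$ of the tail and multiply them by a cut off function of $t$, which equals $1$ for $t\ge1$ and $0$ for $t\le\frac12$. Then \eqref{S} defines a stress which is homogeneous of degree $-2k$. By \eqref{cone} and homogeneity, it satisfies \eqref{str} for $t\ge t_1$, with dissipation comparable to $r^{-2m}t^m$.

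For $z<0$ we add $\bT[0,0,-Mr|z|^{-2k}\eta(r/|z|)]$, where $\eta$ now has compact support and equals $1$ near $0$. By \eqref{work}, this adds $M|z|^{-2k}w_z>0$ to the dissipation on the negative axis. For large $M$ the dissipation is therefore positive on that axis, and hence for $t\le-t_2$ with some $t_2>0$.

Next we add $\bT[0,\Omega^{(5p-11)/2}\Upsilon(t),0]$ with $\Upsilon\in C_c^\infty(\R)$. This tensor is also homogeneous of degree $-2k$. By \eqref{work} and Euler's identity, it adds
\[
(k+1)\,r^{-3}\,\Omega^{\frac{5p-9}2}\,\Upsilon'(t)
\]
to the dissipation. For $t\ge t_1$, the ratio of the existing dissipation to the coefficient of $\Upsilon'$ is comparable to $t^{3/2}$. We choose $\Upsilon'\ge0$ for $t\le t_1$, and $\Upsilon'$ large on $[-t_2,t_1]$. We then let $\Upsilon$ return to zero so slowly that at most half of the dissipation is lost for $t\ge t_1$.

Now the dissipation is positive in all directions, and nothing has changed for large $t$. By homogeneity and compactness, \eqref{str} holds for the homogeneous fields.

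\medskip\noindent\underline{\it Step 5. The stress in a bounded region.}
We return to the velocity of Step 3. For large $|x|$ we take $\pi,\cK,\cJ,\cF$ from \eqref{jet} in $\{z>0,\ \xi\le4\}$, and from Step 4 elsewhere. The two definitions agree for $3\le\xi\le4$ and large $z$. We multiply these functions by a radial cut off function which vanishes on a large ball and equals $1$ near infinity. This yields a continuous stress of the form \eqref{S} on $\R^3$. It satisfies \eqref{str} outside a compact set, and it equals $u\otimes u$ near $x_*$.

We first correct it near $x_*$. Put $\zeta=z-z_*$, $d=|x-x_*|$, $\Omega_*=\Omega(x_*)$ and $\boldsymbol E=e_\theta\otimes e_z+e_z\otimes e_\theta$. By \eqref{crit} and \eqref{Pi}, near $x_*$ we have $|\bD|\le Cd$, $D_{zz}=-2\zeta$, $2D_{\theta z}=r\Omega_z$, $\Omega_z\le-c$, and
\[
u\otimes u=w_*^2\,e_z\otimes e_z+w_*\Omega_*r\,\boldsymbol E+O(d^2).
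\]
We choose
\[
\pi=-|\zeta|^{p-2}\zeta-w_*^2,\qquad\cF=r\pi,\qquad\cJ=\frac{r^{p+2}}{p+2}+\frac{w_*\Omega_*r^4}4,
\]
each multiplied by a cut off function which equals $1$ near $x_*$. Then
\[
\bS=-|\zeta|^{p-2}\zeta\,e_z\otimes e_z-r^{p-1}\boldsymbol E+O(d^2),\qquad\bS:\bD=2|\zeta|^p-r^p\Omega_z+O(d^3).
\]
Since $p<3$, \eqref{g} holds near $x_*$ with $g=d$. Hence the set
\[
\mathcal B=\{x\ne x_*:\ \bS:\bD\le0\}
\]
is compact. We remove it by drawing energy from the far part of the jet.

Let $\cO=\{3<\xi<4,\ z>z_1\}$, where $z_1$ is so large that $u$ and $\bS$ are given by \eqref{jet} in $\cO$ and \eqref{cone} applies there. In $\cO$ we have $u^r<0$ and $\Omega_r<0$, so $Z_1$ and $Z_2$ are linearly independent. Moreover,
\begin{equation}\label{inf}
\int_\cO\bS:\bD\,dx\ge c\int_{z_1}^\infty z^{(a-b)p+2b}\,dz=c\int_{z_1}^\infty z^{\kappa-1}\,dz=\infty .
\end{equation}

By a correction we mean a continuous tensor $\bT=\bT[0,\cJ,\cF]$ with compact support not containing $x_*$. We call a point $x$ good if there is a correction such that $\bT:\bD>0$ at $x$, and $\bT:\bD\ge0$ outside a compact subset of $\cO$. By \eqref{work}, the points of $\cO$ are good. We show that every $x\ne x_*$ is good.

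Suppose that $y$ is good, and that $x$ is joined to $y$ by an arc of an integral curve of $Z_i$ in $\{r>0\}$ on which $Z_i\neq0$. In flow box coordinates $Z_i=\partial_\tau$, and $\operatorname{div}(fZ_i)=\jmath^{-1}\partial_\tau(\jmath f)$ with a Jacobian $\jmath>0$. We can therefore choose a smooth $f$, supported near the arc, such that $\operatorname{div}(fZ_i)$ is positive at $x$ and nonnegative outside an arbitrarily small neighborhood of $y$. Adding a large multiple of the correction belonging to $y$, we see that $x$ is good.

Every point with $r>0$ is joined to $\cO$ by at most three such arcs.
\begin{itemize}
\item In $\Pi$ we have $\Omega=z^{a-b}H(\xi)$ with $H>0$ and $a\ne b$. So $Z_2\ne0$, and the level curves of $\Omega$ are graphs over $\xi$. Following one in the direction of increasing $\xi$, we leave $\Pi$.
\item Outside $\Pi$, by \eqref{Pi}, we can follow $Z_1$ horizontally to arbitrarily large $r$.
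\item There $\Omega=r^{-k-1}\omega(t)$, and we follow its level curve in the direction of increasing $t$. Along this curve $r$ stays large, and $r=Cz^{1/3}$ for $t\ge1$. Since $b>\frac13$, the curve reaches $\xi=\frac72$. It does so at a height $z>z_1$ if the initial $r$ is large enough.
\end{itemize}
Thus all points off the axis are good.

If $x\ne x_*$ lies on the axis, then $w_z(x)\ne0$. Take $\cF=-\operatorname{sgn}(w_z(x))\,r\,\eta_1(r)\eta_2(z)$, where $\eta_1,\eta_2\ge0$ localize near $x$ and $\eta_1=1$ near $0$. Near the axis \eqref{work} equals $\eta_2|w_z|$. Its negative part has compact support in $\{r>0\}$, and is compensated by finitely many corrections belonging to good points. So $x$ is good.

Since $\mathcal B$ is compact, we can add finitely many corrections so that $\bS:\bD>0$ outside $\{x_*\}\cup\mathcal C$, with a compact set $\mathcal C\subset\cO$. We now regard $\cO$ as a connected open set in the $(r,z)$ plane. Choose $0\le g_1\in C_c^\infty(\cO)$ such that $r\,\bS:\bD+g_1>0$ on $\mathcal C$. By \eqref{inf} there is $g_2\in C_c^\infty(\cO\setminus\mathcal C)$ with the same integral as $g_1$, and with $0\le g_2\le\frac12r\,\bS:\bD$ on its support. Then $g_1-g_2$ is the divergence of a field in $C_c^\infty(\cO)$, which we write as $\cF Z_1+\cJ Z_2$. After adding $\bT[0,\cJ,\cF]$, the dissipation is positive at every $x\ne x_*$.

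The corrections have not changed $\bS$ near $x_*$ or near infinity. Therefore \eqref{str} holds in $\R^3$.

\medskip\noindent\underline{\it Step 6. The coefficient and the potential.}
We replace $\bS$ by its trace free part, which affects neither \eqref{str} nor \eqref{weak}. For $x\ne x_*$ put $\boldsymbol d=\bD/|\bD|$, $\boldsymbol\sigma=\bS/|\bD|^{p-1}$ and
\[
\mathbb B=(\boldsymbol\sigma:\boldsymbol d)^{\frac{2-p}p}\Big(\mathrm{Id}-\boldsymbol d\otimes\boldsymbol d+\frac{\boldsymbol\sigma\otimes\boldsymbol\sigma}{\boldsymbol\sigma:\boldsymbol d}\Big).
\]
Since $\boldsymbol\sigma:\boldsymbol d\ge\nu$ and $|\boldsymbol\sigma|\le\nu^{-1}$, this operator is bounded and uniformly positive. It is symmetric and continuous for $x\ne x_*$, and substitution shows that \eqref{aniso} holds.

By construction, in the cone $\{z\ge1,\ r\le z\}$ we have
\[
|u|+\frac{|\psi|}{r\,z^b(1+\rho)}+z^b(1+\rho)|\nabla u|\le Cz^a(1+\rho)^{-m},
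\]
and outside this cone
\[
|u|+\frac{|\psi|}{r(1+|x|)}+(1+|x|)|\nabla u|\le C(1+|x|)^{-k}.
\]
Hence $u\to0$ at infinity. Since $(k+1)p>3$, we also get $\int_{B(R)}|\nabla u|^pdx\le CR^\kappa$ for $R>1$.

Finally, $u=\curl A$ for
\[
A=\frac\psi r\,e_\theta+\Big(\int_r^{\ell(z)}r'\,\Omega(r',z)\,dr'\Big)e_z,
\]
where $\ell=\infty$ if $k>1$, and $\ell(z)=1+|z|$ if $k\le1$. The antisymmetric matrix $\bV$ associated with $A$ is a continuous potential of $u$, and
\[
|\bV|\le Cz^{a+b}(1+\rho)^{1-m}\,1_{\{z\ge1,\ r\le z\}}+C(1+|x|)^{1-k}\log(2+|x|).
\]
By \eqref{range} we have $s(m-1)>2$. So the first term has $L^s$ mean over $B(R)$ at most $CR^{\alpha'}$, where
\[
\alpha'=a+b-\frac{2(1-b)}s .
\]
The same is true for the second term, because $\alpha'>a+b-(1-b)(m-1)=1-k$ and $\alpha'>-3/s$. As $\kappa\to0$ we have $a+b\to\frac1{5p-6}$ and $1-b\to\frac{5p-9}{5p-6}$. Thus $\alpha'\to\alpha$, uniformly in $s$. Choosing $\kappa\le\epsilon$ sufficiently small completes the proof. \hfill$\blacksquare$

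\begin{thebibliography}{99}
\bibitem{by} J. Bang and Z. Yang, Saint-Venant estimates and Liouville-type theorems for the stationary Navier-Stokes equation in $\R^3$, arXiv:2402.11144.
\bibitem{bs} P. Bella and M. Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, Comm. Pure Appl. Math. 74 (2021).
\bibitem{ckw} D. Chae, J. Kim and J. Wolf, On Liouville type theorems in the stationary non-Newtonian fluids, arXiv:2107.09867.
\bibitem{cw} D. Chae and J. Wolf, On Liouville type theorem for a generalized stationary Navier-Stokes equations, arXiv:1811.09051.
\bibitem{cw2} D. Chae and J. Wolf, On Liouville type theorem for the stationary Navier-Stokes equations, Calc. Var. Partial Differential Equations 58 (2019).
\bibitem{cy} Y. Cho and M. Yang, Refined Liouville-type theorems for the stationary Navier-Stokes equations, arXiv:2603.23833.
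\bibitem{coy} M. P. Coiculescu and J. Yang, Conditional Liouville theorems for the Navier-Stokes equations, arXiv:2506.14533.
\bibitem{dg} E. De Giorgi, Un esempio di estremali discontinue per un problema variazionale di tipo ellittico, Boll. Un. Mat. Ital. (4) 1 (1968).
\bibitem{gal} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems, 2nd ed., Springer, 2011.
\bibitem{long} R. R. Long, A vortex in an infinite viscous fluid, J. Fluid Mech. 11 (1961).
\bibitem{ms} V. Maz'ya and T. Shaposhnikova, On pointwise interpolation inequalities for derivatives, Math. Bohem. 124 (1999).
\bibitem{sch} V. Scheffer, A solution to the Navier-Stokes inequality with an internal singularity, Comm. Math. Phys. 101 (1985).
\bibitem{ser1} G. Seregin, Liouville type theorem for stationary Navier-Stokes equations, Nonlinearity 29 (2016).
\bibitem{ser2} G. Seregin, Remarks on Liouville type theorems for steady-state Navier-Stokes equations, arXiv:1703.10822.
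\bibitem{sim} L. Simon, Schauder estimates by scaling, Calc. Var. Partial Differential Equations 5 (1997).
\bibitem{tsai} T.-P. Tsai, Liouville type theorems for stationary Navier-Stokes equations, arXiv:2005.09691.
\end{thebibliography}
\end{document}
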